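# On the Nonlinear Stability of Accelerating Friedmann-Robertson-Walker Models in Conformal Teleparallel Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a radiation-filled Universe, with no symmetry, in conformal teleparallel gravity with a general torsion Lagrangian. We prove that a de Sitter solution is nonlinearly stable to the future whenever its kinetic matrix is invertible and its short waves have positive energy. No condition on long waves is needed, because their linear decay rates are $0,H,2H,3H$ for every such Lagrangian. On every closed orientable three-manifold, an open set of data then gives future geodesically complete solutions whose conformally invariant deceleration parameter tends to $-1$. This includes perturbations of Friedmann-Robertson-Walker (FRW) models with $k=0,\pm1$. An explicit Lagrangian satisfies the hypotheses and gives a stable transition from radiation domination to acceleration.

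## I. Introduction

Supernova observations show that the expansion of the Universe is speeding up [1]. A modified theory of gravity can explain this only if its accelerating solutions survive inhomogeneous perturbations. In general relativity with a positive cosmological constant, this is the content of the cosmic no-hair theorems. They are known for small perturbations in vacuum [2], with scalar fields on arbitrary spatial topology [3], and with radiation [4].

Maluf and Faria made teleparallel gravity conformally invariant by means of a scalar field [5], and related cosmologies were studied in [6]. Silva, Santos and Ulhoa [7] considered the FRW model of this theory with a traceless fluid. They read the scalar terms as a dark fluid, imposed an equation of state on it, and found accelerating solutions numerically. That acceleration depends on the conformal gauge, as we recall in Section III, and its stability was not examined.

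The stability results we know for teleparallel theories beyond general relativity are homogeneous or linear [8–10]. For $f(T)$ gravity, perturbation theory indicates strong coupling [10], and the nonlinear evolution can be nonunique [11]. Hyperbolicity has recently been studied for the linearized teleparallel equivalent of general relativity [12].

Here we prove a nonlinear cosmic no-hair theorem for a class of conformal teleparallel theories in which the orientation of the tetrad is dynamical. The acceleration is conformally invariant, and no dark equation of state is imposed.

Section II presents the theory. Section III treats the FRW model and gives explicit Lagrangians. Section IV states and proves the theorem, and Section V compares it with earlier work.

**Notation:** Lorentz indices are $a,b,\ldots=0,\ldots,3$, spatial indices are $i,j,\ldots=1,2,3$, and $\eta_{ab}=\mathrm{diag}(-1,1,1,1)$. We set $16\pi G=c=1$. All fields are smooth.

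## II. Conformal Teleparallel Gravity

A conformal transformation acts on the tetrad and on the scalar $\phi>0$ by $e^a\to e^{\theta}e^a$ and $\phi\to e^{-\theta}\phi$. It leaves invariant the coframe $\vartheta^a=\phi e^a$, the metric $g=\eta_{ab}\vartheta^a\vartheta^b$, and the torsion
$$
T^a=\mathcal D\vartheta^a=d\vartheta^a+\omega^a{}_b\wedge\vartheta^b=\vartheta^0\wedge E^a_i\vartheta^i+B^a_i s_i,\qquad s_i=\tfrac12\epsilon_{ijk}\vartheta^j\wedge\vartheta^k. \tag{1}
$$
Here $\omega$ is a fixed flat Lorentz connection, which is zero in [5, 7]. We write $\hat e_a$ for the frame dual to $\vartheta^a$, $\iota_a$ for contraction with $\hat e_a$, and $U=(E,B)\in\mathbb R^{24}$.

We consider the conformally invariant Lagrangians
$$
\mathfrak L=F(U)\,\mathrm{vol}+\mathfrak L_m,\qquad \mathrm{vol}=\vartheta^0\wedge\vartheta^1\wedge\vartheta^2\wedge\vartheta^3. \tag{2}
$$
The function $F$ is smooth on an open set and invariant under orthochronous Lorentz transformations, including spatial reflections. The theory used in [7] is obtained by inserting $\vartheta^a=\phi e^a$ in
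$$
F_0=-\tfrac14T^{abc}T_{abc}-\tfrac12T^{abc}T_{bac}+V^aV_a,\qquad V_a=T^b{}_{ab}. \tag{3}
$$
As in [7], the matter is a traceless perfect fluid, $\Theta^{ab}=\frac43\rho\,u^au^b+\frac13\rho\,\eta^{ab}$. Its density $\rho>0$ and velocity $u$ are measured with $g$.

We use the electrodynamic form of the field equations [13]. Put $D_{ai}=\partial F/\partial E^a_i$ and $M_{ai}=\partial F/\partial B^a_i$, and define
$$
\Pi_a=\vartheta^0\wedge M_{ai}\vartheta^i+D_{ai}s_i,\qquad S_a=F\iota_a\mathrm{vol}-\iota_aT^b\wedge\Pi_b,\qquad \tau_a=\Theta_a{}^b\iota_b\mathrm{vol}.
$$
Variation of the tetrad gives
$$
\mathcal G_a\equiv\mathcal D\Pi_a+S_a+\tau_a=0. \tag{4}
$$
Variation of $\phi$ gives only the trace of (4). Under a diffeomorphism generated by $\xi$ we have $\delta\vartheta^a=\mathcal D\xi^a+\iota_\xi T^a$. This yields the off-shell identity
$$
\mathcal D\mathcal G_a=\iota_aT^b\wedge\mathcal G_b+(\nabla_b\Theta_a{}^b)\,\mathrm{vol}, \tag{5}
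$$
where $\nabla$ is the Levi-Civita connection of $g$.

We also need the decomposition of the torsion under rotations,
$$
E^0_i=A_i,\quad B^0_i=w_i,\quad E^i_j=h\delta_{ij}+\sigma_{ij}+\epsilon_{ijk}r_k,\quad B^i_j=\tfrac13b\,\delta_{ij}+\chi_{ij}+\tfrac12\epsilon_{ijk}n_k .
$$
The tensors $\sigma,\chi$ are symmetric and traceless. The vectors $A,n$ are polar and $r,w$ are axial. One finds $V_0=3h$ and $V_i=n_i-A_i$. With $z=n+2A$ and $\bar h^2=-V^aV_a/9$, expansion of (3) gives
$$
F_0+6\bar h^2=|\sigma|^2-|\chi|^2+\tfrac16b^2+\tfrac12|w|^2-2w\cdot r-\tfrac16|z|^2. \tag{6}
$$

## III. Isotropic and Homogeneous Universe

Take $\omega=0$, $\vartheta^0=dt$ and $\vartheta^i=a(t)dx^i$. The only nonzero part of the torsion is $h=\dot a/a$. Call this torsion $U(h)$ and put $f(h)=F(U(h))$. For $h\ne0$ the field equations reduce to
$$
\varrho(h)\equiv f-hf'=\rho,\qquad \rho\propto a^{-4}. \tag{7}
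$$
A root $H>0$ of $\varrho$ gives a vacuum de Sitter solution.

For $F=F_0$ there is no such root, since $\varrho=6h^2$. In that case (4) is Einstein's equation for $g$, so $\ddot a/a=-\rho/6<0$ for every $k$. The dark equation of state of [7] only decides how $\vartheta^a$ is split into $\phi$ and $e^a$. This is the familiar behavior of a conformal compensator [14]. Invariant acceleration therefore requires a different $F$.

Our hypothesis on $F$ concerns its Hessian. For a variation $\delta U$, let $\delta D,\delta M$ be the induced variations of $D,M$.

**Condition (P).** *The matrix $F_{EE}$ is invertible, and*
$$
Q(\delta U)=\delta E\cdot F_{EE}\,\delta E-\delta B\cdot F_{BB}\,\delta B>0
$$
*whenever $\delta U\neq0$ and $\xi_i\delta D_{ai}=\xi_i\delta B^a_i=0$ for some $\xi\in\mathbb R^3\setminus\{0\}$.*

Here $Q/2$ is the Hamiltonian density of the quadratic part of $F$, and the restrictions on $\delta U$ are the constraints on a short wave with wave vector $\xi$. Thus (P) says that short waves have positive energy.

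We now show that (P) can be met. Given a function $f$, define
$$
\gamma_1=-\frac{f'}{12h},\qquad \gamma_2=-\frac{f''}{12},\qquad \gamma_\pm=\frac{\gamma_2\pm\gamma_1}{2},\qquad \mu=\frac{\gamma_+\gamma_-}{3\gamma_2}.
$$
Where $V$ is timelike with $V_0>0$, let a bar denote components in a frame with $V_i=0$. This frame is unique up to $O(3)$, and it plays the role of the preferred frame in Einstein-aether theory [15]. The function
$$
F=f(\bar h)+\gamma_+(\bar h)\,(F_0+6\bar h^2)+\mu(\bar h)\left(|\bar z|^2+|\bar r|^2-|\bar w|^2-\bar b^2\right) \tag{8}
$$
is smooth and Lorentz invariant where $\gamma_2\ne0$, and $F(U(h))=f(h)$. For $f=-6h^2$ it equals $F_0$.

**Lemma 1.** *The Lagrangian (8) satisfies (P) at $U(h)$, $h>0$, whenever $0<\gamma_1<\gamma_2$.*

*Proof.* The following four numbers are positive:
$$
c_1=\tfrac23\gamma_1,\qquad c_2=\tfrac16\gamma_+-\mu=\frac{\gamma_+\gamma_1}{6\gamma_2},
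$$
$$
c_3=c_1-4c_2=\frac{2\gamma_1\gamma_-}{3\gamma_2},\qquad c_4=\tfrac12\gamma_+-c_1+c_2=\frac{\gamma_-(2\gamma_2-\gamma_+)}{3\gamma_2}.
$$
An infinitesimal boost of $U(h)$ produces only $A$ and $n$, with $z=0$. So the bars on $z,r,w,b$ can be dropped at first order. The quadratic part of (8) is then
$$
-6\gamma_2\delta h^2+c_1|n-A|^2-c_2|z|^2+\gamma_+\left(|\sigma|^2-|\chi|^2+\tfrac16b^2+\tfrac12|w|^2-2w\cdot r\right)+\mu\left(|r|^2-|w|^2-b^2\right).
$$
Its part quadratic in $\delta E$ is $-6\gamma_2\delta h^2+\gamma_+|\sigma|^2+\mu|r|^2+c_3|A|^2$, which is nondegenerate.

Take $\xi$ along the third axis. Let $\perp$ denote transverse components, with $\sigma_\perp=(\sigma_{13},\sigma_{23})$ and likewise for $\chi$. The constraints give
$$
\sigma_{33}=\frac{2\gamma_2}{\gamma_+}\delta h,\qquad |\sigma_\perp|=\frac{|\mu r_\perp-\gamma_+w_\perp|}{2\gamma_+},\qquad A_3=\frac{c_1+2c_2}{c_3}n_3,
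$$
$$
\chi_{33}=-\tfrac13b,\qquad |\chi_\perp|=\tfrac12|n_\perp|,\qquad w_3=0 .
$$
We have $|\sigma|^2=\frac32\sigma_{33}^2+2|\sigma_\perp|^2+|\sigma^{TT}|^2$, where $TT$ is the transverse traceless part, and the same holds for $\chi$. Substitution yields
$$
\begin{aligned}
\tfrac12Q={}&\gamma_+\left(|\sigma^{TT}|^2+|\chi^{TT}|^2\right)+\frac{6\gamma_2\gamma_-}{\gamma_+}\delta h^2+\frac{9c_1c_2}{c_3}n_3^2+\mu(r_3^2+b^2)\\
&+c_3|A_\perp|^2+c_4|n_\perp|^2+\mu\left(|r_\perp|^2-r_\perp\cdot w_\perp+|w_\perp|^2\right)+\frac{\mu^2}{2\gamma_+}|r_\perp|^2 ,
\end{aligned}
$$
which is positive definite. ∎

Every Friedmann function with $\varrho(H)=0$ and $\varrho'(H)>0$ can be realized with (P) holding at $U(H)$. Indeed $\gamma_2=\varrho'/(12h)$, and adding a multiple of $h$ to $f$ adjusts $\gamma_1(H)$ without changing $\varrho$.

A concrete choice is
$$
f=-6h^2+3Hh\left(1+2\ln\frac hH\right),\qquad \gamma_1=1-\frac{H}{4h}\left(3+2\ln\frac hH\right),\qquad\gamma_2=1-\frac H{2h}. \tag{9}
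$$
Since $0\le\ln x\le x-1$ for $x\ge1$, we have $0<\gamma_1<\gamma_2$ for all $h\ge H$. Equation (7) becomes $6h^2-6Hh=\rho_*/a^4$. This is the self-accelerating Friedmann equation known from brane cosmology [16], and it has no constant term. The expansion rate and the invariant deceleration parameter are
$$
h=\frac H2+\sqrt{\frac{H^2}{4}+\frac{\rho_*}{6a^4}},\qquad q=-1-\frac{\dot h}{h^2}=\frac{2h-3H}{2h-H}. \tag{10}
$$
Thus $q$ decreases from the radiation value $1$ to $-1$, changing sign at $h=3H/2$.

## IV. Inhomogeneous Universe

From now on $F$ is any Lagrangian of the form (2) such that $\varrho(H)=0$ for some $H>0$ and (P) holds at $U_0=U(H)$.

### A. Initial data and main result

Let $\Sigma$ be a closed orientable three-manifold. Such a manifold is parallelizable. Fix any global frame $Y_j$ and any flat Lorentz connection one-form $\omega$ on $\Sigma$. Norms and integrals on $\Sigma$ are defined with $Y_j$.

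On $[0,\infty)\times\Sigma$ we use the gauge in which $\omega$ is pulled back from $\Sigma$ and
$$
\hat e_0=\partial_t,\qquad \hat e_i=X_i-\nu_i\partial_t,\qquad \vartheta^0=dt+\nu_i\vartheta^i ,
$$
with $X_i$ tangent to $\Sigma$. Near a spacelike slice, this gauge is reached by following the autoparallels of the teleparallel connection with initial velocity $\hat e_0$ and transporting the frame along them.

For constants $\lambda_0,\rho_0>0$ we write
$$
X_i=\lambda\,m_i^jY_j,\qquad \lambda=\lambda_0e^{-Ht+\psi},\qquad \rho=\rho_0e^{-4Ht+4\zeta},\qquad u^a=\left(\sqrt{1+|v|^2},\,v^i\right),
$$
where $\psi$ is defined by $\partial_t\psi=H-h$ and $\psi|_{t=0}=0$. The unknowns are
$$
Z=(U,\nu,m,v),\qquad Z_0=(U_0,0,\mathbb 1,0),\qquad W=(Z-Z_0,\psi,\zeta).
$$
The *constraints* require that $\mathcal D\vartheta^a-T^a$ and $\mathcal G_a$ pull back to zero on the initial slice.

For a unit timelike covector $y=y_a\vartheta^a$ with $y_0>0$, let $U_y$ be the torsion $T^a=H\,y\wedge\vartheta^a$. These are the Lorentz transforms of $U_0$.

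**Theorem.** *For every $\beta\in(0,H)$ there are an integer $N$ and constants $\varepsilon_0,C>0$ with the following property. Suppose that smooth data satisfy the constraints and*
$$
\varepsilon\equiv\lambda_0+\rho_0+\|W(0)\|_{H^N}\le\varepsilon_0 .
$$
*Then (4) has a unique smooth solution in the above gauge for all $t\geq0$, and:*

1. *There is a continuous field $y(x)$ with $|U-U_{y(x)}|\le C\varepsilon e^{-\beta t}$. Also $\rho\le C\varepsilon e^{-4\beta t}$.*
2. *The Riemann tensor of $g$ obeys $|R_{abcd}-H^2(\eta_{ac}\eta_{bd}-\eta_{ad}\eta_{bc})|\le C\varepsilon e^{-\beta t}$.*
3. *With $\mathcal H=\frac13\nabla\cdot\hat e_0$, the deceleration parameter $q=-1-\partial_t\mathcal H/\mathcal H^2$ obeys $|q+1|\le C\varepsilon e^{-\beta t}$.*
4. *The metric $g$ is future causally geodesically complete.*

The frame $Y_j$ is arbitrary, so the initial conformal geometry need not be close to a homogeneous one. Smallness of $\lambda_0$ means that it varies on scales larger than the Hubble radius. Subsection G shows that such data exist on every $\Sigma$.

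### B. Evolution equations

We treat $U$ as independent of $\vartheta^a$ and put $\mathcal C^a=\mathcal D\vartheta^a-T^a$. Let $\tilde{\mathcal D}=\mathcal D-\mathcal C^c\wedge\iota_c$, which is $\mathcal D$ with every $\mathcal D\vartheta^c$ replaced by $T^c$. The evolution system consists of
$$
\iota_0\mathcal C^a=0,\qquad \iota_0\tilde{\mathcal D}T^a=0,\qquad \iota_0(\tilde{\mathcal D}\Pi_a+S_a+\tau_a)=0, \tag{11}
$$
and the Euler equations
$$
\tfrac34u^b\hat e_b(\ln\rho)+\nabla_bu^b=0,\qquad u^b\nabla_bu^a+\tfrac14(\eta^{ab}+u^au^b)\hat e_b(\ln\rho)=0 . \tag{12}
$$
In (12), $\nabla$ is expressed through $\omega$ and the contortion, which is linear in $U$.

This system propagates the constraints. Since $\mathcal D\mathcal D\vartheta^a=0$, Cartan's formula and (11) give
$$
\mathcal L_{\partial_t}\mathcal C^a=-\iota_0\mathcal DT^a=-(\iota_0\iota_cT^a)\,\mathcal C^c .
$$
This is a linear homogeneous ordinary differential equation, so $\mathcal C^a=0$ for all time. Then $\tilde{\mathcal D}=\mathcal D$, $\iota_0\mathcal G_a=0$ and $\nabla_b\Theta^{ab}=0$. Identity (5) gives $\mathcal L_{\partial_t}\mathcal G_a=(\iota_0\iota_aT^b)\mathcal G_b$, so $\mathcal G_a=0$ as well.

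We now write (11) in components. With $\hat E^j_i=E^j_i+\omega^j{}_0(X_i)$, its first equation is
$$
\partial_t\nu_i=E^0_i-\hat E^j_i\nu_j,\qquad \partial_tm_i^k=-(\hat E^j_i-h\delta_i^j)\,m_j^k . \tag{13}
$$
For a two-form $\Omega=\vartheta^0\wedge p_i\vartheta^i+\pi_is_i$, the coefficient of $\vartheta^0\wedge s_i$ in $\tilde{\mathcal D}\Omega$ is
$$
\partial_t\pi_i+(\nu\times\partial_tp)_i-\epsilon_{ijk}X_jp_k+(E^0\times p)_i-p_kB^k_i+3h\pi_i-E^i_j\pi_j , \tag{14}
$$
plus undifferentiated terms linear in $\omega(X_j)$, which carry a factor $\lambda$. We apply (14) with $(p,\pi)=(E^a,B^a)$ and with $(p,\pi)=(M_a,D_a)$. The coefficients of $\vartheta^0\wedge s_i$ in $S_0$ and $S_j$ are, respectively,
$$
(E^b\times M_b)_i\qquad\text{and}\qquad (B^b\cdot M_b-F)\delta_{ij}+E^b_jD_{bi}-B^b_iM_{bj}. \tag{15}
$$

Define the linear maps
$$
P\,\delta U=(\delta D_a+\nu\times\delta M_a,\ \delta B^a+\nu\times\delta E^a),\qquad \mathsf C(\xi)\,\delta U=(\xi\times\delta M_a,\ \xi\times\delta E^a).
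$$
By (14), the principal part of the torsion equations is $P\partial_tU-\lambda\,\mathsf C(m^j)Y_jU$, where $m^j$ is the vector with components $m^j_i$. The map $P$ is invertible near $Z_0$ because $F_{EE}$ is.

For the fluid, contract the second equation of (12) with $\partial u_a/\partial v^i$. The coefficient of $\hat e_b(\zeta,v^j)$ in (12) becomes the symmetric matrix
$$
\begin{pmatrix}3u^b&\partial u^b/\partial v^j\\ \partial u^b/\partial v^i&\left(\delta_{ij}-\dfrac{v_iv_j}{1+|v|^2}\right)u^b\end{pmatrix}.
$$
The resulting coefficient $\mathcal Q_{\rm fl}$ of $\partial_t$ equals $\mathrm{diag}(3,1,1,1)$ at $Z_0$.

Near $Z_0$ the whole system therefore has the form
$$
\partial_tW=\lambda\,\mathcal A^j(Z)Y_jW+\lambda K(x,Z)+\rho K'(Z)+G(Z),\qquad G(Z_0)=0, \tag{16}
$$
with smooth coefficients. The matrices $\mathcal A^j$ are block diagonal. They have a torsion block $P^{-1}\mathsf C(m^j)$, a fluid block, and a zero block for $(\nu,m,\psi)$.

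### C. Short waves

Let $R\,\delta U=(\delta E,-\delta M)$. The matrix $R^T\mathsf C(\xi)$ is symmetric, because its bilinear form is
$$
\delta E^a\cdot(\xi\times\delta'M_a)+\delta'E^a\cdot(\xi\times\delta M_a).
$$
The matrix $R^TP=Q+R^T\mathsf C(\nu)$ is symmetric too, since the terms with $F_{EB}$ cancel.

Let $\mathcal Q(Z)$ be block diagonal with blocks $R^TP$, $\mathcal Q_{\rm fl}$ and $\mathbb 1$. Let $L^j\delta W\in\mathbb R^8$ consist of the scalar products of $m^j$ with the eight vectors in $P\,\delta U$. Since $\xi\cdot(\xi\times p)=0$, we have
$$
\mathcal Q\ \text{and}\ \mathcal Q\mathcal A^j\ \text{are symmetric},\qquad L^j\mathcal A^l+L^l\mathcal A^j=0. \tag{17}
$$
Condition (P) says that $\mathcal Q(Z_0)$ is positive on the kernel of $L^j\xi_j$. By compactness of the unit spheres, for large $\kappa$ the matrix
$$
\mathcal S(Z,\xi)=\mathcal Q+\kappa|\xi|^{-2}(L^j\xi_j)^T(L^l\xi_l) \tag{18}
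$$
is uniformly positive definite for all $\xi\neq0$ and all $Z$ near $Z_0$. By (17), $\mathcal S\mathcal A^j\xi_j$ is symmetric.

We use the following standard result [17]. Suppose a quasilinear first-order system on a closed manifold has a smooth positive symmetrizer, homogeneous of degree zero in $\xi$. Then smooth data have a unique local smooth solution, which depends continuously on the data. The solution continues while its $C^1$ norm is bounded and its values stay in a compact set on which the system is symmetrizable. By (18), this applies to (16).

### D. Long waves

Setting $\lambda=\rho=0$ in (16) leaves an ordinary differential equation $\partial_tZ=G_Z(Z)$ at each point of $\Sigma$.

**Lemma 2.** *The vector field $G_Z$ vanishes on the 15-dimensional manifold*
$$
\mathcal M=\{U=U_y,\ \nu_i=-y_i/y_0,\ m\text{ and }v\text{ arbitrary}\}
$$
*near $Z_0$. Its derivative at $Z_0$ has the eigenvalue $0$ with algebraic multiplicity $15$. The other eigenvalues are $-H$, $-2H$ and $-3H$.*

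*Proof.* A point of $\mathcal M$ describes the flat de Sitter solution in a constantly boosted frame. The torsion equations hold by Lorentz invariance. Equations (13) are stationary because $E^0_i=-Hy_i$ and $E^j_i=Hy_0\delta^j_i$. Since $dt=y/y_0$, the level sets of $t$ are the flat slices. A radiation test fluid with constant $v$ and $\rho\propto a^{-4}$ solves (12) there, because it is conformal to a constant state in Minkowski space. Hence $G_Z=0$ on $\mathcal M$.

At $U_0$, invariance under $O(3)$ gives $M_a=0$, $D_0=0$ and $D_{ij}=\frac13f'(H)\delta_{ij}$. Linearizing (14) and (15), we obtain the closed system
$$
\begin{aligned}
\partial_t\delta B^0_i&=-2H\delta B^0_i,&\qquad \partial_t\delta B^l_i&=-H\delta B^l_i-H\epsilon_{ijl}A_j,\\
\partial_t\delta D_{li}&=-3H\delta D_{li},& \partial_t\delta D_{0i}&=-2H\delta D_{0i}-H\epsilon_{ijk}\delta M_{jk}.
\end{aligned} \tag{19}
$$
In the equation for $\delta D_{li}$, the terms proportional to $f'(H)\,\delta E$ cancel between (14) and (15).

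We may use $(\delta D,\delta B)$ as coordinates because $F_{EE}$ is invertible. Then $\delta D_{li}$ gives the eigenvalue $-3H$ nine times, $\delta B^0$ gives $-2H$ three times, and the symmetric part of $\delta B^l_i$ gives $-H$ six times.

The pair $(n,\delta D_0)$ remains. By $O(3)$ invariance, the polar vectors enter the quadratic part of $F$ only through $\frac12\alpha_1|A|^2+\alpha_2A\cdot n+\frac12\alpha_3|n|^2$, where $\alpha_1\neq0$. So $A=(\delta D_0-\alpha_2n)/\alpha_1$, and (19) gives
$$
\partial_tn=-Hn-2HA,\qquad \partial_t\delta D_0=-2H\delta D_0-2H(\alpha_2A+\alpha_3n).
$$
For each spatial direction this is a $2\times2$ system with trace
$$
\left(-H+2H\frac{\alpha_2}{\alpha_1}\right)+\left(-2H-2H\frac{\alpha_2}{\alpha_1}\right)=-3H .
$$
It has a zero eigenvalue, because the boosts $U_y$ are equilibria. The other eigenvalue is therefore $-3H$.

Finally, $G_Z'(Z_0)$ is block triangular in $(U,\nu,m,v)$. By (13), the diagonal block for $\nu$ is $-H\mathbb 1$. The diagonal blocks for $m$ and $v$ vanish, since these variables are free on $\mathcal M$. The multiplicity of zero is $3+9+3=15$. ∎

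Choose coordinates $(Z_\parallel,Z_\perp)$ centered at $Z_0$ with $\mathcal M=\{Z_\perp=0\}$. The equation becomes $\partial_tZ_\parallel=O(|Z_\perp|)$ and $\partial_tZ_\perp=\Lambda(Z)Z_\perp$. By Lemma 2, all eigenvalues of $\Lambda(Z_0)$ are at most $-H$. Given $\beta<\beta'<H$, there is thus an inner product in which $\langle Z_\perp,\Lambda Z_\perp\rangle\le-\beta'|Z_\perp|^2$ on a small ball around $Z_0$.

Now suppose that $Z(t)$ stays in this ball, that $|Z(0)-Z_0|\le C\varepsilon$, and that $\partial_tZ=G_Z(Z)+O(\varepsilon e^{-\beta t})$. Integrating first for $Z_\perp$ and then for $Z_\parallel$ gives
$$
|Z_\perp|+|\partial_tZ|\le C\varepsilon e^{-\beta t},\qquad |Z-Z_0|\le C\varepsilon . \tag{20}
$$

### E. Energy estimate

For a string of indices $I$, let $W_I=Y^IW$, so that $\|W\|_{H^N}^2=\sum_{|I|\le N}\|W_I\|_{L^2}^2$. Define
$$
\mathcal E=\sum_{|I|<N}\int_\Sigma\Big[\sum_jW_{jI}\cdot\mathcal QW_{jI}+\kappa|L^jW_{jI}|^2+\kappa'|W_I|^2\Big],
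$$
$$
\Gamma(t)=(\|\lambda\|_\infty+\|\rho\|_\infty)(1+\|W\|_\infty)^N(1+\|W\|_{C^1}).
$$
In this subsection only the constants $C_N$ depend on $N$.

**Lemma 3.** *There are $\kappa',\delta_0,C_0>0$, independent of $N$, such that if $|Z-Z_0|\le\delta\le\delta_0$, then $C^{-1}\|W\|_{H^N}^2\le\mathcal E\le C\|W\|^2_{H^N}$ and*
$$
\frac{d\mathcal E}{dt}\le(C_0+C_N\delta+C_N\Gamma)\,\mathcal E+C_N\Gamma\,\mathcal E^{1/2}. \tag{21}
$$

*Proof.* Freeze the coefficients at $Z_0$. The first two terms of $\mathcal E$ are then a quadratic form in the derivatives of $W_I$, with positive symbol $|\xi|^2\mathcal S(Z_0,\xi)$. For large $\kappa'$, Gårding's inequality makes each summand equivalent to $\|W_I\|^2_{H^1}$. Unfreezing changes the coefficients by $O(\delta_0)$, so the equivalence persists.

Applying $Y^J$ to (16), with $|J|\le N$, gives
$$
\partial_tW_J=\lambda\mathcal A^lY_lW_J+\mathcal R_J,\qquad \mathcal R_J=[Y^J,\lambda\mathcal A^lY_l]W+Y^J(\lambda K+\rho K'+G).
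$$
Every derivative of $\lambda\mathcal A^l$, $\lambda K$ or $\rho K'$ with respect to $(x,W)$ keeps a factor $\lambda$ or $\rho$. The Moser commutator and composition estimates [17] therefore bound their contributions to $\mathcal R_J$ in $L^2$ by $C_N\Gamma(1+\|W\|_{H^N})$.

The term $G$ is the constant matrix $G'(Z_0)$ applied to $Z-Z_0$, plus a remainder that vanishes to second order. The $H^N$ norm of the remainder is at most $C_N\delta\|W\|_{H^N}$. Hence
$$
\Big(\sum_{|J|\le N}\|\mathcal R_J\|_{L^2}^2\Big)^{1/2}\le(C+C_N\delta+C_N\Gamma)\|W\|_{H^N}+C_N\Gamma . \tag{22}
$$

Now differentiate $\mathcal E$. By (16), the time derivatives of $\mathcal Q$ and $L^j$ are $O(\delta+\Gamma)$. Derivatives of order $N+1$ arise in two places, and (17) removes both.

First, $2\lambda W_J\cdot\mathcal Q\mathcal A^lY_lW_J$ can be integrated by parts, since $\mathcal Q\mathcal A^l$ is symmetric. Its integral is at most $C\Gamma\|W_J\|^2_{L^2}$.

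Second, $\partial_t(L^jW_{jI})$ contains
$$
\lambda L^j\mathcal A^lY_lY_jW_I=\tfrac12\lambda L^j\mathcal A^l[Y_l,Y_j]W_I,
$$
whose $L^2$ norm is at most $C\Gamma\|W_I\|_{H^1}$.

The remaining terms are bounded by (22) and the Cauchy-Schwarz inequality. This gives (21). ∎

### F. Proof of the theorem

We choose the constants in the following order. Put $\eta=(H-\beta)/3$ and $C_1=(C_0+H)/2$. Choose $N>3$ with $3C_1/N<\eta$, which is possible because $C_0$ does not depend on $N$. Then choose $\delta\le\delta_0$ so small that $C_N\delta\le H$ in (21) and that (20) applies in the ball of radius $\delta$.

For small $\varepsilon$, let $[0,t_*)$ be the largest interval on which the solution exists and satisfies
$$
|Z-Z_0|\le\delta,\qquad |\psi|+|\zeta|\le1+\eta t,\qquad \|W\|_{C^1}\le e^{\eta t}. \tag{23}
$$
Constants below may depend on $N$, but not on $\varepsilon$ or $t_*$. On this interval $\lambda\le C\varepsilon e^{-(H-\eta)t}$ and $\rho\le C\varepsilon e^{-4(H-\eta)t}$, so
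$$
\Gamma\le C\varepsilon(1+t)^Ne^{-(H-2\eta)t}\le C\varepsilon e^{-\beta t}.
$$
Lemma 3 and Gronwall's inequality give $\|W\|_{H^N}\le C\varepsilon e^{C_1t}$.

At each point of $\Sigma$, equation (16) reads $\partial_tW=G(Z)+O(\Gamma)$. Hence (20) holds uniformly on $\Sigma$. Since $G(Z_0)=0$, it also follows that $|\psi|+|\zeta|\le C\varepsilon(1+t)$. Sobolev embedding and interpolation then give
$$
\|W\|_{C^1}\le C\|W\|_{L^2}^{1-3/N}\|W\|_{H^N}^{3/N}\le C\varepsilon(1+t)e^{3C_1t/N}\le C\varepsilon e^{\eta t}.
$$
For small $\varepsilon_0$ these bounds strictly improve (23). The continuation criterion implies $t_*=\infty$. By Subsection B, the solution satisfies (4).

By (20), $Z$ converges uniformly to a continuous map $\Sigma\to\mathcal M$, with error at most $C\varepsilon e^{-\beta t}$. Together with the bound on $\rho$, this proves statement 1.

Since $\omega$ is flat, $R_{abcd}$ is a quadratic polynomial in $U$ plus terms linear in $\hat e_a(U)$ and in $\omega(X_i)U$. The latter terms are $O(\varepsilon e^{-\beta t})$, by (20) and the bound on $\Gamma$. At $U_y$ the polynomial equals the de Sitter curvature. This proves statement 2.

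Next, $3\mathcal H=\hat E^j_j=3H+O(\varepsilon)$, and its time derivative is $O(\varepsilon e^{-\beta t})$. This proves statement 3.

Finally, take a future causal geodesic with affine parameter $s$ and tangent $\ell^a\hat e_a$ of squared norm $0$ or $-1$. Then
$$
\frac{d\ell^0}{ds}=-\tfrac12(\mathcal L_{\hat e_0}g)(\ell,\ell)=E^0_i\ell^i\ell^0-\hat E^j_i\ell^i\ell^j\le C\varepsilon\,\ell^0|\vec\ell\,|-(H-C\varepsilon)|\vec\ell\,|^2 .
$$
The right side is negative when $\ell^0\ge2$, so $\ell^0$ is bounded. Hence $dt/ds=\ell^0-\nu_i\ell^i$ is positive and bounded. On a bounded interval of $s$ the geodesic stays in a compact subset of the tangent bundle, so it can be extended. This proves statement 4. ∎

### G. Solutions covered by the theorem

*Arbitrary topology.* On any $\Sigma$, take $\omega=0$, $\nu=0$, $m=\mathbb 1$, $E^0=0$ and $E^i_j=h_0\delta^i_j$. Condition (P) implies $\varrho'(H)=-Hf''(H)\neq0$. So we can take $h_0$ as close to $H$ as we wish with $\rho_0\equiv\varrho(h_0)>0$.

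The first constraint determines $B$, which is $O(\lambda_0)$. The second reads $\Theta^{00}=\rho_0+O(\lambda_0)$ and $\Theta^{0i}=O(\lambda_0)$. These estimates hold in every Sobolev norm. The map $(\rho,v)\mapsto\Theta^{0a}$ is locally invertible at $v=0$, so the second constraint is solved algebraically, with $\zeta,v=O(\lambda_0/\rho_0)$.

For $\lambda_0\ll\rho_0$ the theorem applies. The same construction works for all nearby choices of the initial coframe and of $E$. Thus the conclusions hold for a nonempty open set of freely chosen tetrad data on every $\Sigma$.

*FRW models with $k=0,\pm1$.* Let $\Sigma$ have constant curvature $k$, with orthonormal coframe $\varsigma^i$ and Levi-Civita forms $\varpi^i{}_j$. Put $\vartheta^0=dt$ and $\vartheta^i=a\varsigma^i$. We use the following isotropic flat connections [18].

| $k$ | $\omega^i{}_j$ | $\omega^i{}_0$ | nonzero torsion |
|---|---|---|---|
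| $0$ | $\varpi^i{}_j$ | $0$ | $h=\dot a/a$ |
| $1$ | $\varpi^i{}_j+\epsilon_{ilj}\varsigma^l$ | $0$ | $h=\dot a/a,\ b=6/a$ |
| $-1$ | $\varpi^i{}_j$ | $\varsigma^i$ | $h=(\dot a-1)/a$ |

Choose $Y_j$ dual to $\varsigma^j$ and $\lambda_0=1/a(0)$. For isotropic data the only remaining constraint has the form $\rho=\varrho(h)+O(1/a)$. So there are such data with $\varepsilon<\varepsilon_0$. Isotropy reduces the evolution to ordinary differential equations, and by uniqueness these data generate FRW solutions.

Conversely, any FRW solution of this form with $a\to\infty$ and $\dot a/a\to H$ has $\varepsilon<\varepsilon_0$ on every sufficiently late slice. It is therefore future stable under all small perturbations that satisfy the constraints. For $k=1$ the quantity $b=6/a$ decays like $e^{-Ht}$, while $b=0$ on $\mathcal M$. So the rate in statement 1 cannot exceed $H$.

*The transition to acceleration.* For the Lagrangian (8)–(9), condition (P) holds along the whole solution (10). The symmetrizer (18) thus exists near any finite segment of it. By continuous dependence, a small perturbation on the three-torus, given at any time after the big bang, reaches the region where the theorem applies. Hence (10) is nonlinearly future stable even when it is perturbed during its decelerating era.

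## V. Conclusions

We have shown that one algebraic condition, (P), makes a de Sitter solution of conformal teleparallel gravity nonlinearly future stable. Lorentz and diffeomorphism invariance fix the long-wave spectrum, so no Lagrangian in the class has a growing homogeneous mode. The curvature approaches that of de Sitter space, while the boost of the tetrad and the velocity of the radiation freeze.

Reference [7] found acceleration numerically, for homogeneous solutions, after a choice of conformal gauge. Here the acceleration is gauge invariant and is proved for open sets of inhomogeneous data. The theorems of [2–4] concern Einstein's equations, and the teleparallel analyses [8–10, 12] are homogeneous or linear. To our knowledge, the present result is the first global nonlinear stability theorem without symmetry for a teleparallel theory with a dynamical Lorentz frame.

Two ideas in the proof come from earlier work. The use of an energy that is positive only on divergence-free fields follows Dafermos's treatment of involutions [19]. Allowing the highest norm to grow at a rate independent of $N$, and then interpolating, comes from work on stable big bang formation [20].

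The theorem does not cover $F_0$ or $f(T)$ gravity, for which $F_{EE}$ is degenerate. For $F_0$, invariant acceleration of a radiation-filled FRW model is impossible in any case. The examples (8) are nonpolynomial and require a timelike torsion vector, and we have not studied their behavior in the Solar System.

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] H. Friedrich, Commun. Math. Phys. **107**, 587 (1986).

[3] H. Ringström, Invent. Math. **173**, 123 (2008).

[4] C. Lübbe and J. A. Valiente Kroon, Ann. Phys. **328**, 1 (2013), arXiv:1111.4691; T. A. Oliynyk, arXiv:1505.00857.

[5] J. W. Maluf and F. F. Faria, Phys. Rev. D **85**, 027502 (2012), arXiv:1110.3095.

[6] K. Bamba, S. D. Odintsov and D. Sáez-Gómez, Phys. Rev. D **88**, 084042 (2013); D. Momeni and R. Myrzakulov, Eur. Phys. J. Plus **129**, 137 (2014).

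[7] J. G. Silva, A. F. Santos and S. C. Ulhoa, arXiv:1505.05102.

[8] A. A. Coley, A. Landry, R. J. van den Hoogen and D. D. McNutt, arXiv:2307.12930; M. Hohmann, arXiv:2609.08369.

[9] K. Tomonari, D. Blixt and S. Bahamonde, arXiv:2605.16869.

[10] L. Heisenberg, M. Hohmann and S. Kuhn, arXiv:2311.05495.

[11] K. Izumi, J.-A. Gu and Y. C. Ong, arXiv:1309.6461.

[12] C. Cheng and M. J. Guzmán, arXiv:2602.01830.

[13] Y. Itin, F. W. Hehl and Yu. N. Obukhov, arXiv:1611.05759; M. Hohmann, L. Järv, M. Krššák and C. Pfeifer, arXiv:1711.09930.

[14] N. C. Tsamis and R. P. Woodard, Ann. Phys. **168**, 457 (1986); R. Jackiw and S.-Y. Pi, Phys. Rev. D **91**, 067501 (2015); J. B. Formiga, arXiv:1905.04764.

[15] T. Jacobson and D. Mattingly, Phys. Rev. D **64**, 024028 (2001).

[16] C. Deffayet, Phys. Lett. B **502**, 199 (2001).

[17] M. E. Taylor, *Partial Differential Equations III* (Springer), Ch. 13, §3 and Ch. 16, §§1–2; *Pseudodifferential Operators and Nonlinear PDE* (Birkhäuser, 1991), Ch. 5.

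[18] M. Hohmann, arXiv:2008.12186.

[19] C. M. Dafermos, Arch. Ration. Mech. Anal. **94**, 373 (1986).

[20] G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. **36**, 827 (2023).
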